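# A short proof that uniform pricing is optimal in the logit model with opaque products

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Housni, Elmachtoub, Sheth and Shi proved that, under multinomial logit demand, an opaque product cannot raise revenue once all prices are optimized. We give a half-page proof of the full theorem, using one integration by parts and the inequality $e^x\ge 1+x$. No choice probability is computed. The argument extends to risk-neutral customers, a case those authors left open, and it also gives short proofs of their two structural theorems on assortments.

## 1. Introduction

### The model and the theorem

A seller offers a finite nonempty set $S$ of products at prices $r_j$. Index $0$ denotes buying nothing, with $v_0=r_0=0$. A customer has valuations
$$V_j=v_j+\epsilon_j\qquad (j\in S\cup\{0\}),$$
where the $\epsilon_j$ are independent and $\Pr(\epsilon_j\le x)=\exp(-e^{-x})$.

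The seller also offers an *opaque product* with support $T\subseteq S$ at price $\rho$. For a fixed integer $k\ge1$, its value $V_q$ is the $k$-th smallest of $(V_j)_{j\in T}$, or the largest if $k>|T|$. The customer chooses an option that maximizes value minus price.

Write $\operatorname{Rev}(T,\mathbf r,\rho)$ for the expected payment. The case $T=\emptyset$ means that there is no opaque product. This is the ordinary multinomial logit (MNL) model, whose revenue we write as $\operatorname{Rev}_{\rm MNL}(\mathbf r)$.

Put $a_j=e^{v_j}$ and $A=\sum_{j\in S}a_j$. Let $r^*$ be the unique root of the increasing function $r\mapsto r-1-Ae^{-r}$, and set
$$R^*=r^*-1=Ae^{-r^*}.$$

**Theorem 1** ([1, Theorem 1]). *For all $S$, $T$, $k$ and all prices $\mathbf r,\rho$,*
$$\operatorname{Rev}(T,\mathbf r,\rho)\ \le\ R^*\ =\ \operatorname{Rev}(T,r^*\mathbf 1,r^*)\ =\ \operatorname{Rev}_{\rm MNL}(r^*\mathbf 1).$$
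*In particular, taking $T=\emptyset$, the number $r^*$ is the optimal uniform price of the ordinary MNL model.*

### Previous work

The case $T=\emptyset$ is classical; see Hopp and Xu [3]. Customers with $k=1$ were introduced by Elmachtoub and Hamilton [2]. Theorem 1 is due to El Housni, Elmachtoub, Sheth and Shi [1], and theirs is the only earlier proof I know.

After treating $k\ge|T|$ and large $\rho$ separately, that proof has five steps.

1. Inclusion–exclusion expresses the revenue as a signed sum of exponentially many MNL revenues (their Lemma 1).
2. An alternating Vandermonde identity reduces the problem to $\rho\le\min_{j\in T}r_j$ (Lemma 2).
3. An integral representation bounds an alternating binomial sum from both sides (Claim 1).
4. A change of variables, a concave auxiliary function and Jensen's inequality bound the signed sum by a single MNL revenue (Lemma 3).
5. The classical MNL pricing theorem finishes the argument.

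### What is new

Section 2 is a complete proof of Theorem 1 that uses none of these steps, not even the classical theorem. It has no case distinction on $k$, $T$ or the prices. The new ingredient is an identity that holds at all prices: if $P$ is the customer's payment, then
$$\mathbb E\big[e^{P}\,\mathbf 1\{\text{purchase}\}\big]=A\cdot\Pr(\text{no purchase}).$$

Sections 3 and 4 are by-products and are not needed for Theorem 1. Section 3 extends the theorem to risk-neutral customers and, for such customers, to product-specific costs. Risk neutrality and costs are both raised as open directions in the conclusion of [1]. Section 4 reproves Theorems 2 and 3 of [1].

The tools are standard. The passage from Gumbel to exponential variables is classical. The integration by parts is Stein's identity for the exponential law [4, §5]. Differentiating the buyer's utility and integrating by parts is a basic method in mechanism design [5, 6]. Haghpanah and Hartline [6] use it to give sufficient conditions for uniform pricing to be optimal with risk-neutral buyers. Every fact we need is proved below.

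## 2. Proof of Theorem 1

The value of every option, including the opaque product, is one of the numbers $V_j$. Let $V_J$ be the value of the chosen option and let $P$ be its price. Thus $J=0$ means no purchase, and then $P=0$. Write $\pi_0=\Pr(J=0)$.

Tie-breaking almost surely does not affect $(J,P)$. Options with different indices tie with probability zero, and options with the same index tie only if their prices are equal.

**Lemma 2.** *For every $j\in S\cup\{0\}$,*
$$\mathbb E\big[e^P\,\mathbf 1\{J=j\}\big]=a_j\,\pi_0 .$$

*Proof.* The variables $Y_j=e^{-V_j}$ are independent and exponential, with $\Pr(Y_j>y)=e^{-a_jy}$. Let
$$M=e^{-(\text{maximum utility})}=e^{P}\,Y_J .$$

Fix all the $Y_i$ with $i\ne j$, and regard $M$ as a function $m(y)$ of $y=Y_j$. This function is continuous, because maxima and order statistics are continuous. Since option $j$ is available, $0\le m(y)\le e^{r_j}y$.

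At each point, $m$ agrees with one of finitely many lines: $e^Py$ if $J=j$, and the constant $e^PY_J$ otherwise. By continuity it can change lines only where two of them cross. So, except at finitely many points,
$$m'(y)=e^P\,\mathbf 1\{J=j\}.$$

Integrate by parts. The boundary terms vanish because $0\le m(y)\le e^{r_j}y$, so
$$\int_0^\infty m'(y)\,a_je^{-a_jy}\,dy=a_j\int_0^\infty m(y)\,a_je^{-a_jy}\,dy .$$
Averaging over the other coordinates gives
$$\mathbb E\big[e^P\mathbf 1\{J=j\}\big]=a_j\,\mathbb E M.$$
For $j=0$ this says that $\pi_0=\mathbb EM$, which completes the proof. ∎

*Proof of Theorem 1.* Summing Lemma 2 over $j\in S$ gives
$$\mathbb E\big[e^P\,\mathbf 1\{J\neq0\}\big]=A\pi_0. \tag{1}$$
The inequality $1+x\le e^x$ at $x=P-r^*$ reads $P\le R^*+e^{P-r^*}$. Therefore
$$\operatorname{Rev}(T,\mathbf r,\rho)=\mathbb E\big[P\,\mathbf 1\{J\ne0\}\big]\ \le\ R^*(1-\pi_0)+e^{-r^*}A\pi_0\ =\ R^*. \tag{2}$$
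Equality holds exactly when almost every purchase is made at price $r^*$. In particular, it holds when all prices equal $r^*$, with or without the opaque product. ∎

## 3. Risk-neutral customers and costs

Section 2 uses only that $V_q$ is a continuous function of the product valuations and always equals one of them. Jensen's inequality lets us replace "one of them" by "an average of them".

Call $\phi:\mathbb R^S\to\mathbb R$ an *averaging rule* if it is continuous and there is a finite set $\Lambda$ of probability vectors such that $\phi(x)\in\{\lambda\cdot x:\lambda\in\Lambda\}$ for every $x$. Examples are:

- a single coordinate;
- an order statistic;
- the risk-neutral value $\lambda\cdot x$ of a lottery over products;
- any convex combination of these.

**Theorem 3.** *Suppose the seller offers finitely many options, where option $\ell$ has a real price $p_\ell$ and value $\phi_\ell((V_j)_{j\in S})$ for an averaging rule $\phi_\ell$. The customer may also buy nothing and receive $V_0$. Then the expected revenue is at most $R^*$.*

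*Proof.* Regard buying nothing as an option with price $0$ whose weight vector is concentrated on index $0$. The maximum utility is continuous in $V$ and always equals one of finitely many affine functions $\lambda\cdot V-p$. Off the finitely many hyperplanes where two distinct such functions agree, the chosen pair $(\lambda,P)$ is therefore unique and locally constant. There, with $Y_j$ and $M$ as before,
$$M=e^P\prod_iY_i^{\lambda_i},\qquad \partial_jM:=\frac{\partial M}{\partial Y_j}=e^P\lambda_j\,e^{V_j-\lambda\cdot V}\ \ge 0 .$$
Thus $\partial_0M$ is the indicator of no purchase. When there is a purchase, Jensen's inequality gives $\sum_{j\in S}\partial_jM\ge e^P$.

For almost every value of the other coordinates, $M=m(Y_j)$ is continuous on $(0,\infty)$ and smooth off finitely many points, with $m'\ge0$. By Tonelli's theorem,
$$\mathbb E\,m(Y_j)-m(0+)=\int_0^\infty m'(y)\,e^{-a_jy}\,dy=\frac{\mathbb E\,m'(Y_j)}{a_j}.$$
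Since $m(0+)\ge0$, we obtain $\mathbb E\,\partial_jM\le a_j\mathbb EM$. For $j=0$ equality holds, because $M\le Y_0$. So the no-purchase probability is again $\pi_0=\mathbb EM$, and
$$\mathbb E\big[e^P\mathbf 1\{\text{purchase}\}\big]\le\sum_{j\in S}\mathbb E\,\partial_jM\le A\pi_0 .$$
This inequality is all that (2) needs. ∎

**Corollary 4.** *Suppose product $j$ costs the seller $c_j$, and a lottery $\lambda$ over $S$ has value $\lambda\cdot V$ and expected cost $\lambda\cdot c$. Among all finite menus of lotteries, it is optimal to sell only the individual products, at a common markup over cost.*

*Proof.* A lottery with price $p$ gives utility
$$\lambda\cdot V-p=\lambda\cdot(V-c)-(p-\lambda\cdot c).$$
Profit therefore equals revenue in the model with intrinsic valuations $v_j-c_j$ and prices $p-\lambda\cdot c$. In that model, Theorem 3 gives an upper bound, and Theorem 1 shows that a uniform price attains it. ∎

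## 4. The assortment theorems

Return to the model of Section 1. Fix a universe $N$ of products, their prices $r_j\ge0$, and $k\le|N|$. The seller now chooses $S\subseteq N$, $T\subseteq S$ and $\rho\ge0$.

An optimal choice exists. Indeed, $0\le P\le r_J\le\max_jr_j$, and at each given $\rho$ the payment is almost surely continuous in $\rho$. So revenue is continuous in $\rho$, and it is constant for $\rho\ge\max_jr_j$.

We use three simple facts.

- We have $\pi_0=\mathbb EM>0$.
- With $T=\emptyset$, Lemma 2 gives the usual formula
$$\operatorname{Rev}_{\rm MNL}(\mathbf p)=\frac{\sum_{j\in S}p_ja_je^{-p_j}}{1+\sum_{j\in S}a_je^{-p_j}}. \tag{3}$$
- If $|T|\le k$, the opaque product is valued as the best product in $T$. The revenue is then given by (3), with $p_j=\min(\rho,r_j)$ on $T$ and $p_j=r_j$ elsewhere.

The next proof uses Lemma 2 as a linear constraint on sales, in the spirit of the sales-based linear program of Gallego, Ratliff and Shebalov [7].

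**Theorem 5** ([1, Theorem 2]). *Some optimal choice $(S,T,\rho)$ has $|T|\le k$ and $S=\{j\in N:r_j\ge z\}$, where $z$ is the optimal revenue.*

*Proof.* Start from any optimal $(S,T,\rho)$, and break ties against the opaque product. Let $O_j$ be the event that the opaque product is chosen and $J=j$. Define $x_j$ by
$$\Pr(O_j)=x_j\,a_je^{-\rho}\pi_0 .$$
By Lemma 2, product $j$ itself is bought with probability $(1-x_j)a_je^{-r_j}\pi_0$. Hence $0\le x_j\le1$. Also, $x_j=0$ outside $L=\{j\in T:r_j>\rho\}$.

We claim that $\sum_jx_j\le k$. This is clear if $|T|\le k$, so assume $|T|>k$. Fix $j\in T$. Given the other coordinates, let $B_j$ be the set of values of $Y_j$ for which $O_j$ occurs. Writing $|\cdot|$ for Lebesgue measure,
$$\Pr(O_j)=\mathbb E\int_{B_j}a_je^{-a_jy}\,dy=a_j\,\mathbb E\,\big|B_j\cap(0,Y_j)\big| .$$
Suppose $y\in B_j$ and $y<Y_j$. Lowering $Y_j$ to $y$ makes it the $k$-th largest of $(Y_i)_{i\in T}$, so $Y_j$ itself is among the $k$ largest. Moreover $e^\rho y=m(y)\le M$, since $m$ is nondecreasing. Therefore
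$$x_j\pi_0\le\mathbb E\big[M\,\mathbf 1\{Y_j\text{ is among the $k$ largest in }T\}\big].$$
The right-hand sides sum over $j\in T$ to $k\,\mathbb EM=k\pi_0$, which proves the claim.

Put $g(p)=(p-z)e^{-p}$. Dividing the equation $\mathbb E[P-z]=0$ by $\pi_0$ gives
$$z=\sum_{j\in S}a_j\big[(1-x_j)g(r_j)+x_jg(\rho)\big].$$
The right side is affine in $x$. Over $\{x\in[0,1]^L:\sum_jx_j\le k\}$, it is maximized by the indicator of a set $I\subseteq L$ with $|I|\le k$. Setting $p_j=\rho$ on $I$ and $p_j=r_j$ elsewhere, we get
$$\sum_{j\in S}a_jg(p_j)\ge z .$$

Replace $S$ by $S'=\{j\in N:r_j\ge z\}$, which is nonempty because $z\le\max_jr_j$. Since $p_j\le r_j$, this deletes only negative terms, and it adds only nonnegative ones. By (3), the resulting inequality says that $(S',I\cap S',\rho)$ earns at least $z$. ∎

**Theorem 6** ([1, Theorem 3]). *Suppose that $r_j=r>0$ for all $j$ and that the seller must take $T=S$. Then every optimal $S$ has at least $k$ products, and $v_i\ge v_j$ whenever $i\in S$ and $j\in N\setminus S$.*

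*Proof.* Let $(S,\rho)$ be optimal. Its revenue is positive, and we may take $\rho\le r$. If $|S|<k$, the revenue has the form $\rho Ae^{-\rho}/(1+Ae^{-\rho})$ both before and after adding a product. Adding one would strictly increase it, so $|S|\ge k$.

Now suppose that $S'$ is obtained from $S$ by replacing a product with one of larger intrinsic valuation, so that $A'>A$. We show that $S'$ earns strictly more. If $(S,\rho)$ earns no more than $S$ earns without the opaque product, then $(S',r)$ is strictly better by (3).

Otherwise $\rho<r$. Choose $\alpha$ and $\beta>0$ such that $p=\alpha+\beta e^p$ for both $p=\rho$ and $p=r$. By (1),
$$\operatorname{Rev}=\alpha(1-\pi_0)+\beta A\pi_0=\alpha-(\alpha-\beta A)\,\pi_0 .$$
This formula also holds without the opaque product. Removing that product cannot decrease $\pi_0$, and by assumption it decreases revenue. Hence $\alpha-\beta A>0$.

Give the new product the same noise term as the one it replaces. Then no option loses value, so the no-purchase probability $\pi_0'$ of $(S',\rho)$ satisfies $0<\pi_0'\le\pi_0$. Consequently
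$$(\alpha-\beta A')\pi_0'<(\alpha-\beta A)\pi_0'\le(\alpha-\beta A)\pi_0,$$
and $(S',\rho)$ is strictly better than $(S,\rho)$. In both cases optimality is contradicted. ∎
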